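\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Duality of Bergman spaces]{Duality of Bergman spaces induced by plurisubharmonic weights}
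\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32A36, 32C37, 32W05, 32W20, 30H20}
\keywords{Dual space, Bergman space, Bergman projection, plurisubharmonic weight, $\db$-equation, Monge--Amp\`ere equation}

\begin{abstract}
For a bounded pseudoconvex domain $\Omega\subset\mathbb{C}^n$ and a plurisubharmonic function $\varphi$, let $A^p_\omega$ be the Bergman space induced by $\omega=e^{-\varphi}$. No symmetry, doubling condition or boundary regularity is assumed.

We construct a weight $\sigma$ whose Bergman projection maps $L^p_\omega$ boundedly onto $A^p_\omega$. For continuous $\varphi$ we identify the dual of $A^p_\omega$ with a weighted space of holomorphic functions under the $A^2_\sigma$-pairing. We also extend H\"ormander's estimate for the $\overline{\partial}$-equation to $L^p_\omega$. These results hold for all $1\le p<2$ if $n\le 4$, and for $\frac{4n-2}{2n+7}<p<2$ if $n\ge5$, with constants depending only on $n$ and $p$. For each $p>2$ we construct a subharmonic $\varphi$ on the unit disc for which there is no bounded projection at all from $L^p_\omega$ onto $A^p_\omega$.
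\end{abstract}
\maketitle

\section{Introduction and basic notation}

Let $\Om\subset\C^n$ be a bounded pseudoconvex domain, $\Hol(\Om)$ the space of its holomorphic functions and $dV$ the Lebesgue measure. Given a weight $\om$ on $\Om$ and $1\le p<\infty$, we write
$$
\|f\|_{L^p_\om}^p=\int_\Om|f|^p\om\,dV,\qquad A^p_\om=L^p_\om\cap\Hol(\Om),
$$
and $p'$ is the conjugate exponent. If $\sigma$ is a weight that is locally bounded away from zero, then $A^2_\sigma$ has reproducing kernels $K^\sigma_z$, and its Bergman projection is
$$
P_\sigma f(z)=\langle f,K^\sigma_z\rangle_{\sigma},\qquad\text{where}\quad \langle f,g\rangle_\sigma=\int_\Om f\overline g\,\sigma\,dV
$$
is the $A^2_\sigma$-pairing. We say that $\om\in\PP(\Om)$ if $\om=e^{-\varphi}$ with $\varphi\not\equiv-\infty$ plurisubharmonic, and we call $\om$ continuous if $\varphi$ is finite and continuous. This is the class of weights in H\"ormander's $L^2$ theory. It contains $\om\equiv1$ and, in the unit disc $\D$, the standard weights $(1-|z|^2)^\alpha$, $\alpha\ge0$, and the usual exponentially decreasing weights.

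Two basic and closely related problems are to describe $(A^p_\om)^\ast$ and to find a bounded projection from $L^p_\om$ onto $A^p_\om$. For radial weights on $\D$ in the one-sided doubling class $\DD$, duality theorems were proved by Pel\'aez and R\"atty\"a \cite{PR}, and for all mixed norm spaces by Moreno and Pel\'aez \cite{MP}. Li and Wang \cite{LW} then showed that, for a radial weight and $1<p<\infty$, $p\ne2$, the operator $P_\om$ is bounded on $L^p_\om$ only if $\om\in\DD$. Outside this class the pairing must therefore be changed. This has been done for certain rapidly decreasing weights under regularity assumptions on $\Delta\varphi$, see \cite{AP}. In several variables the same difficulty occurs without any weight: there are bounded pseudoconvex domains whose Bergman projection is bounded on $L^p$ only for $p=2$ \cite{EM}. Chakrabarti and Edholm \cite{CE} found a substitute projection, and the dual of $A^p$, on monomial polyhedra.

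Our aim is to solve both problems without symmetry, doubling or regularity hypotheses. We consider the exponents
\begin{equation}\label{eq:range}
1\le p<2,\qquad p>\frac{4n-2}{2n+7}.
\end{equation}
The second condition is automatic when $n\le4$. Given $\om=e^{-\varphi}\in\PP(\Om)$, put
\begin{equation}\label{eq:sH}
s=\frac2p-1,\qquad H=\frac{2\varphi}{2-p},\qquad \sigma=e^{-sU},
\end{equation}
where $U$ is the plurisubharmonic function obtained by solving the Monge--Amp\`ere equation
\begin{equation}\label{eq:MA}
\det\left(\frac{\partial^2U}{\partial z_j\partial\overline z_k}\right)=e^{U-H}
\end{equation}
with infinite boundary values on an exhaustion of $\Om$, see Lemma~\ref{le:U}. The weight $\sigma$ depends only on $\Om$, $\om$ and $p$.

\begin{theorem}\label{th:dual}
Let $\Om\subset\C^n$ be a bounded pseudoconvex domain, let $\om\in\PP(\Om)$ be continuous and let $p$ satisfy \eqref{eq:range}. Then $(A^p_\om)^\ast$ is isomorphic to
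$$
Y=\left\{g\in\Hol(\Om):\|g\|_Y=\|g\,\sigma\,\om^{-1/p}\|_{L^{p'}(dV)}<\infty\right\}
$$
under the $A^2_\sigma$-pairing. That is, each $L\in(A^p_\om)^\ast$ equals $\langle\cdot,g\rangle_\sigma$ for a unique $g\in Y$, and $\|L\|\le\|g\|_Y\le C(n,p)\|L\|$.
\end{theorem}

If $\om\equiv1$, then $\lambda=e^U$ is, up to a constant factor, the volume density of the K\"ahler--Einstein metric of $\Om$ \cite{CY,MY}. Thus, for every bounded pseudoconvex domain of dimension at most four, the dual of $A^1$ is $\{g\in\Hol(\Om):\sup|g|/\lambda<\infty\}$ under the pairing $\int_\Om f\overline g\,\lambda^{-1}dV$. For $n=1$ this special case is a classical theorem of Bers \cite{Bers}.

Theorem~\ref{th:dual} is deduced from the next result, in which $\varphi$ may be singular.

\begin{theorem}\label{th:proj}
Let $\Om\subset\C^n$ be a bounded pseudoconvex domain, $\om\in\PP(\Om)$, and let $p$ satisfy \eqref{eq:range}. Then $P_\sigma$ is a projection from $L^p_\om$ onto $A^p_\om$ of norm at most $C(n,p)$. If $\om$ is continuous, then $A^p_\om$ is isomorphic to $\ell^p$.
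\end{theorem}

The same method extends H\"ormander's theorem below the exponent two.

\begin{theorem}\label{th:dbar}
Let $\Om\subset\C^n$ be a bounded pseudoconvex domain, $\om\in\PP(\Om)$, and let $p$ satisfy \eqref{eq:range}. For each $\db$-closed $(0,1)$-form $\alpha$ with coefficients in $L^p_\om$ there is a solution of $\db u=\alpha$ such that
$$
\|u\|_{L^p_\om}\le C(n,p)\,\diam(\Om)\,\|\alpha\|_{L^p_\om}.
$$
\end{theorem}

For $n=1$ this is due to Forn\ae ss and Sibony \cite{FS} when $p>1$, and to Berndtsson \cite{Bern} when $p=1$. It is shown in \cite{FS} that the estimate fails for $p>2$. In higher dimensions there are $L^1$ estimates with a loss on smoothly bounded pseudoconvex domains \cite{BD}, and $L^p$ estimates on complete K\"ahler manifolds under curvature positivity assumptions \cite{Li}. We know of no earlier estimate valid on all bounded pseudoconvex domains with $n\ge2$ and $p\ne2$, even for $\om\equiv1$.

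The last result shows that neither plurisubharmonicity nor the restriction $p\le2$ can be dropped.

\begin{theorem}\label{th:counter}
Let $1<p<\infty$, $p\neq2$. There is a bounded, continuous and positive weight $\om$ on $\D$ such that $A^p_\om$ is not complemented in $L^p_\om$. If $p>2$, then one can take $\om\in\PP(\D)$, and there is a bounded pseudoconvex domain $\Om\subset\C^2$ such that the unweighted space $A^p(\Om)$ is not complemented in $L^p(\Om)$.
\end{theorem}

For these spaces no choice of $\sigma$ gives a duality as in Theorem~\ref{th:dual}. Such a duality would provide a bounded linear extension operator $(A^p_\om)^\ast\to(L^p_\om)^\ast$, whose adjoint would be a projection. In particular, when $n\le4$, the spaces $A^p_\om$, $1\le p<\infty$, are complemented for all $\Om$ and all $\om\in\PP(\Om)$ if and only if $p\le2$. When $n\ge5$ we leave open whether Theorems~\ref{th:dual}--\ref{th:dbar} hold for $1\le p\le\frac{4n-2}{2n+7}$.

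Let us outline the proofs. The exponents in \eqref{eq:sH} are chosen so that the K\"ahler metric $i\partial\db U$ has three properties at once. First, $L^p_\om$ and $L^2_\sigma$ are the intrinsic $L^p$ and $L^2$ spaces of the same Hermitian line bundle. Second, the associated Dirac operator has a spectral gap of size $\sqrt{2s}$. Third, the plurisubharmonicity of $\varphi$ says exactly that the Ricci curvature is at least $-1$, so the volume of balls grows at most like $e^{\sqrt{2n-1}R}$. The finite propagation speed method of Cheeger, Gromov and Taylor \cite{CGT,Tay} then gives $L^p$ bounds as soon as
\begin{equation}\label{eq:gap}
\frac s2\sqrt{2n-1}<\sqrt{2s},
\end{equation}
which is the second condition in \eqref{eq:range}. No bound for the sectional curvature or the injectivity radius is needed. Equations of the form \eqref{eq:MA} have been used to regularize weights in another context, see \cite{Berman}. The proof of Theorem~\ref{th:counter} realizes Rosenthal's uncomplemented diagonal of $\ell^p\oplus\ell^2$ \cite{Ros} inside a weighted space of polynomials.

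Section~\ref{sec:back} contains the geometric background, the construction of $U$ and a multiplier estimate. Theorems~\ref{th:dual}--\ref{th:dbar} are proved in Section~\ref{sec:pos}, and Theorem~\ref{th:counter} in Section~\ref{sec:neg}.

Throughout, $a\lesssim b$ means that $a\le Cb$ with $C$ depending only on $n$ and $p$. Any further dependence of a constant is shown by a subscript.

\section{Background}\label{sec:back}

\subsection{The Monge--Amp\`ere equation}

We use the following result of Cheng and Yau \cite[Section~4]{CY}.

\begin{lettertheorem}\label{th:CY}
Let $\Om$ be a smoothly bounded strictly pseudoconvex domain and $H\in C^\infty(\overline\Om)$. Then \eqref{eq:MA} has a smooth strictly plurisubharmonic solution $U$ such that $U\to+\infty$ at $\partial\Om$ and the K\"ahler metric $i\partial\db U$ is complete.
\end{lettertheorem}

To obtain this formulation, take a strictly plurisubharmonic defining function $\rho$ and put $U^0=-(n+1)\log(-\rho)$. Then $\det(U^0_{j\overline k})=Je^{U^0}$ with $J$ smooth and positive on $\overline\Om$. For $F\in C^\infty(\overline\Om)$, Cheng and Yau solve $\det(U^0_{j\overline k}+u_{j\overline k})=e^{u+F}\det(U^0_{j\overline k})$ with $u$ bounded and $i\partial\db(U^0+u)$ comparable to the complete metric $i\partial\db U^0$. One takes $F=-H-\log J$ and $U=U^0+u$.

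Now let $\Om$ be any bounded pseudoconvex domain, $\om=e^{-\varphi}\in\PP(\Om)$ and $1\le p<2$. Exhaust $\Om$ by smoothly bounded strictly pseudoconvex domains $\Om_\nu\Subset\Om_{\nu+1}$. By convolution, choose smooth plurisubharmonic functions $\varphi_\nu$, defined near $\overline{\Om}_\nu$, which decrease to $\varphi$. If $\varphi$ is continuous, we also require that $\varphi_\nu\le\varphi+1$ on $\Om_\nu$. Let $U_\nu$ be given by Theorem~\ref{th:CY} for $\Om_\nu$ and $H_\nu=2\varphi_\nu/(2-p)$.

\begin{lemma}\label{le:U}
The functions $U_\nu$ decrease to a plurisubharmonic function $U\ge H-\sup_\Om|z|^2$, which does not depend on the choice of $\Om_\nu$ and $\varphi_\nu$.
\end{lemma}

\begin{proof}
Let $W$ be smooth and plurisubharmonic near $\overline\Om_\nu$, with $\det(W_{j\overline k})\ge e^{W-H_\nu}$. The function $W-U_\nu$ attains its maximum in $\Om_\nu$, and at that point $\det(W_{j\overline k})\le\det((U_\nu)_{j\overline k})$. Hence $W\le U_\nu$ on $\Om_\nu$. Taking $W=U_{\nu+1}$ and $W=H_\nu+|z|^2-\sup_\Om|z|^2$, we get the monotonicity and the lower bound.

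Let $\Om'_k,H'_k,U'_k$ come from another choice, and fix $\nu$ and $\e>0$. For large $k$ we have $\overline\Om_\nu\subset\Om'_k$ and, by Dini's argument, $H'_k\le H_\nu+\e$ on $\overline\Om_\nu$. Taking $W=U'_k-\e$ gives $U'_k\le U_\nu+\e$. By symmetry the two limits agree.
\end{proof}

\subsection{Complete K\"ahler metrics}

A K\"ahler form $\kappa$ is identified with the Riemannian metric $\kappa(\cdot,J\cdot)$, where $J$ is the complex structure. Thus $i\,dz\wedge d\overline z$ corresponds to $2(dx^2+dy^2)$, for which $|dz|=1$. We denote by $\mu$ the Riemannian measure and by $B(x,r)$ the geodesic balls. The next statement collects the Bishop--Gromov inequalities \cite{Pet}, the Li--Yau estimate \cite{LY} and Yau's Schwarz lemma \cite{Yau}.

\begin{lettertheorem}\label{th:ricci}
On a complete K\"ahler manifold of complex dimension $n$ with Ricci curvature at least $-1$, the following hold with constants depending only on $n$.
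\begin{itemize}
\item[\rm(i)] If $R\ge1$, then $\mu(B(x,R))\lesssim e^{\sqrt{2n-1}R}\mu(B(x,1))\lesssim e^{\sqrt{2n-1}R}$. If $0<r\le R\le2$, then $\mu(B(x,R))\lesssim(R/r)^{2n}\mu(B(x,r))$.
\item[\rm(ii)] The kernel $h_t$ of the heat semigroup $e^{t\Delta}$ satisfies $h_t(x,x)\lesssim1/\mu(B(x,\sqrt t))$ for $0<t\le1$.
\item[\rm(iii)] Every bounded holomorphic function satisfies $|df|_\kappa\lesssim\sup|f|$.
\end{itemize}
\end{lettertheorem}

Suppose that $\kappa=i\partial\db U$ is a complete K\"ahler metric on $\Om$, and let $0<s\le1$. We give the bundle $\bigoplus_{q=0}^n\Lambda^{n,q}$ the pointwise norm $|v|=|v|_\kappa e^{-sU/2}$, and we write $\|v\|_p$ for the norm of $|v|$ in $L^p(\mu)$. Adjoints are taken in the resulting $L^2$ space, and
$$
D=\sqrt2\,(\db+\db^\ast),\qquad \square=\db\,\db^\ast+\db^\ast\db=\tfrac12D^2 .
$$
In the next statement, (i) is due to Chernoff \cite{Ch}, (ii) and (iii) are the Bochner--Kodaira--Nakano and Lichnerowicz formulas \cite[Section~1.4]{MM} for a line bundle of curvature $s\kappa$, and (iv) is the semigroup form of Kato's inequality \cite[Chapter~VII]{Gun}.

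\begin{lettertheorem}\label{th:dirac}
In this setting the following hold.
\begin{itemize}
\item[\rm(i)] $D$ is essentially self-adjoint on smooth compactly supported forms, and $e^{itD}$ enlarges supports by a distance of at most $|t|$.
\item[\rm(ii)] $\square\ge sq$ on $(n,q)$-forms.
\item[\rm(iii)] $D^2=\nabla^\ast\nabla+\mathcal R$, where $\nabla$ is the natural unitary connection. If $\rho_1,\dots,\rho_n$ are the eigenvalues of the Ricci form, then the eigenvalues of $\mathcal R$ on $\Lambda^{n,q}$ are $s(2q-n)+\sum_{j\notin I}\rho_j$, where $I\subset\{1,\dots,n\}$ has $q$ elements.
\item[\rm(iv)] If $\mathcal R\ge-b$, then $|e^{-tD^2}v|\le e^{bt}e^{t\Delta}|v|$ for $v\in L^2$ and $t>0$.
\end{itemize}
\end{lettertheorem}

By (ii), the kernel of $D$ consists of the square integrable holomorphic $(n,0)$-forms. The nonzero spectrum of $\db^\ast\db$ on $(n,0)$-forms is contained in the spectrum of $\square$ on $(n,1)$-forms. Hence (ii) also gives
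\begin{equation}\label{eq:spec}
\spec D\subset\{0\}\cup\{\xi\in\R:|\xi|\ge\sqrt{2s}\}.
\end{equation}

\subsection{A technical result on functions of $D$}

The following lemma is a version of the estimates in \cite{CGT,Tay} which uses only a lower bound for the Ricci curvature.

\begin{lemma}\label{le:mult}
Assume that $\kappa$ has Ricci curvature at least $-1$, and let $s=\frac2p-1$. Let $0<r\le1$, and let $F$ be a Schwartz function whose Fourier transform is supported in $[-R,R]$. Put
$$
A=\sup_{\xi\in\spec D}(1+r^2\xi^2)^n|F(\xi)|,\qquad \Gamma=\sup_{x\in\Om}\frac{\mu(B(x,R+r))}{\mu(B(x,r))}.
$$
Then $\|F(D)v\|_p\lesssim A\,\Gamma^{s/2}\|v\|_p$ for all $v\in L^2\cap L^p$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:dirac}(iii), $\mathcal R\ge-2n$. Since $h_t(x,x)$ decreases in $t$, Theorem~\ref{th:ricci} gives $h_{2r^2t}(x,x)\lesssim(1+t^{-n})/\mu(B(x,r))$ for all $t>0$. By Theorem~\ref{th:dirac}(iv) and the Cauchy--Schwarz inequality,
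$$
|e^{-r^2tD^2}v(x)|\le e^{2nt}h_{2r^2t}(x,x)^{1/2}\|v\|_2\lesssim\frac{e^{2nt}(1+t^{-n/2})}{\mu(B(x,r))^{1/2}}\|v\|_2 .
$$
Integrating against $t^{n-1}e^{-(2n+1)t}\,dt$, we obtain
$$
|(2n+1+r^2D^2)^{-n}v(x)|\lesssim\mu(B(x,r))^{-1/2}\|v\|_2 .
$$
Therefore $|F(D)v(x)|\lesssim A\,\mu(B(x,r))^{-1/2}\|v\|_2$, by the spectral theorem.

By Fourier inversion and Theorem~\ref{th:dirac}(i), the value of the smooth form $F(D)v$ at $x$ does not change if $v$ is multiplied by the characteristic function of $B(x,R+r)$. Hence $\|F(D)v\|_\infty\lesssim A\,\Gamma^{1/2}\|v\|_\infty$ for $v\in L^2\cap L^\infty$. The same holds for $\overline F$, so by duality $\|F(D)v\|_1\lesssim A\,\Gamma^{1/2}\|v\|_1$ for $v\in L^1\cap L^2$. Also $\|F(D)v\|_2\le A\|v\|_2$. Since $\frac1p=s+\frac{1-s}2$, the Riesz--Thorin theorem completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{th:dual}, \ref{th:proj} and \ref{th:dbar}}\label{sec:pos}

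\subsection{Smooth domains and weights}

\begin{proposition}\label{pr:smooth}
Let $\Om$ be a smoothly bounded strictly pseudoconvex domain, let $\varphi\in C^\infty(\overline\Om)$ be plurisubharmonic and let $p$ satisfy \eqref{eq:range}. Put $\om=e^{-\varphi}$, define $s,H,\sigma$ by \eqref{eq:sH} with $U$ as in Theorem~\ref{th:CY}, and let $\kappa=i\partial\db U$.
\begin{itemize}
\item[\rm(i)] $\|P_\sigma f\|_{L^p_\om}\lesssim\|f\|_{L^p_\om}$ for all $f\in L^2_\sigma\cap L^p_\om$.
\item[\rm(ii)] If $\alpha$ is a $\db$-closed $(0,1)$-form with bounded coefficients, then the solution of $\db u=\alpha$ of least norm in $L^2_\sigma$ satisfies
$$
\|u\|_{L^p_\om}\lesssim\big\||\alpha|_\kappa\big\|_{L^p_\om}\lesssim\diam(\Om)\|\alpha\|_{L^p_\om}.
$$
\item[\rm(iii)] If $p=1$, there is $\delta=\delta(n)>0$ such that for all $z\in\Om$, $j\in\N$ and measurable $E\subset\Om$,
$$
\int_E|K^\sigma_z|\,\om\,dV\lesssim e^{-\delta j}\,\frac{\om(z)}{\sigma(z)}+e^{nj}\left(\int_E|K^\sigma_z|^2\sigma\,dV\right)^{1/2}.
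$$
\end{itemize}
\end{proposition}

\begin{proof}
Let $\lambda=\det(U_{j\overline k})=e^{U-H}$, so that $d\mu=2^n\lambda\,dV$. The Ricci form of $\kappa$ is
$$
-i\partial\db\log\lambda=-\kappa+i\partial\db H\ge-\kappa,
$$
so Theorem~\ref{th:ricci} and Lemma~\ref{le:mult} apply. Write $dz=dz_1\wedge\dots\wedge dz_n$. Then $|f\,dz|^2=|f|^2\sigma/\lambda$ and $|\alpha\wedge dz|^2=|\alpha|^2_\kappa\,\sigma/\lambda$. Since $\frac{sp}2=1-\frac p2$, we have
\begin{equation}\label{eq:key}
(\sigma/\lambda)^{p/2}\lambda=e^{-(1-p/2)U}e^{(1-p/2)(U-H)}=\om .
\end{equation}
Consequently
\begin{equation}\label{eq:norms}
\|f\,dz\|_2^2=2^n\|f\|^2_{L^2_\sigma},\qquad\|f\,dz\|_p^p=2^n\|f\|^p_{L^p_\om},
\end{equation}
and the same holds for $\alpha\wedge dz$ with $|\alpha|_\kappa$ in place of $|f|$. In particular, the orthogonal projection $P$ onto $\ker D$ satisfies $P(f\,dz)=(P_\sigma f)\,dz$.

Put $a=\sqrt{2s}$ and $\delta=a-\frac s2\sqrt{2n-1}$. By \eqref{eq:gap}, $\delta>0$. Fix an even Schwartz function $\eta$ with $\eta(0)=1$ whose Fourier transform is supported in $[-1,1]$, and define
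$$
F_j(\xi)=\eta(\xi)\,\frac{\cos\big(j\sqrt{\xi^2-a^2}\big)}{\cosh(aj)},\qquad j\in\N\cup\{0\}.
$$
The second factor is an even entire function of exponential type $j$, bounded by one on $\R$. By Bernstein's inequality and the Paley--Wiener theorem, $F_j$ is a Schwartz function with Fourier transform supported in $[-j-1,j+1]$. Moreover, $F_0=\eta$, $F_j(0)=1$, and $|F_j(\xi)|\le2e^{-aj}|\eta(\xi)|$ for $|\xi|\ge a$. The function $G_j(\xi)=(F_j(\xi)-F_{j+1}(\xi))/\xi$ is an odd Schwartz function with Fourier transform supported in $[-j-2,j+2]$.

Both $F_j-F_{j+1}$ and $G_j$ vanish at the origin. Hence \eqref{eq:spec}, Theorem~\ref{th:ricci}(i) and Lemma~\ref{le:mult} with $r=1$ give
\begin{equation}\label{eq:decay}
\|(F_j-F_{j+1})(D)v\|_p+\|G_j(D)v\|_p\lesssim e^{-aj}e^{\frac s2\sqrt{2n-1}\,j}\|v\|_p=e^{-\delta j}\|v\|_p
\end{equation}
for $v\in L^2\cap L^p$. By \eqref{eq:spec}, $F_j(D)\to P$ in the operator norm of $L^2$. Summing \eqref{eq:decay}, we get
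\begin{equation}\label{eq:tail}
\|Pv-F_j(D)v\|_p\lesssim e^{-\delta j}\|v\|_p .
\end{equation}
Since $\|F_0(D)v\|_p\lesssim\|v\|_p$ by Lemma~\ref{le:mult}, part (i) follows from \eqref{eq:norms}.

To prove (ii), let $G(\xi)=1/\xi$ for $\xi\ne0$ and $G(0)=0$. Put $\psi(\xi)=(\eta(\xi/2)-\eta(\xi))/\xi$, which is an odd Schwartz function with Fourier transform supported in $[-1,1]$. Both series in
$$
G(\xi)=\sum_{k=0}^\infty2^{-k}\psi(2^{-k}\xi)+\sum_{j=0}^\infty G_j(\xi),\qquad\xi\in\spec D,
$$
telescope and converge uniformly on $\spec D$. Lemma~\ref{le:mult} with $r=R=2^{-k}$ and Theorem~\ref{th:ricci}(i) give $\|\psi(2^{-k}D)v\|_p\lesssim\|v\|_p$. Together with \eqref{eq:decay} this yields $\|G(D)v\|_p\lesssim\|v\|_p$.

Theorem~\ref{th:ricci}(iii), applied to the coordinate functions centred at a point of $\Om$, shows that $|\alpha|_\kappa\lesssim\diam(\Om)|\alpha|$. Since $\sigma$ and $\om$ are bounded, $v=\alpha\wedge dz$ belongs to $L^2\cap L^p$. As $\db v=0$, the solution of least norm is given by $u\,dz=\db^\ast\square^{-1}v=\sqrt2\,G(D)v$. This proves (ii).

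Finally, let $p=1$. Take a smooth function $\chi\ge0$ with $\int\chi\,dV=1$, which is radial about $z$ and supported in a small Euclidean ball contained in $B(z,1)$. By the mean value property,
\begin{equation}\label{eq:bump}
K^\sigma_z=P_\sigma(\chi/\sigma).
\end{equation}
If $v=(\chi/\sigma)\,dz$, then $F_j(D)v$ vanishes outside $B(z,j+2)$. Using \eqref{eq:tail} and shrinking the support of $\chi$, we obtain
$$
\int_{\Om\setminus B(z,j+2)}|K^\sigma_z|\,\om\,dV\lesssim e^{-\delta j}\,\frac{\om(z)}{\sigma(z)}.
$$
On $E\cap B(z,j+2)$ we use the identity $\om=(\sigma\lambda)^{1/2}$ from \eqref{eq:key}, the Cauchy--Schwarz inequality and the bound $\mu(B(z,j+2))\lesssim e^{2nj}$. This gives (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{th:proj}}

From now on $\Om_\nu$, $\varphi_\nu$ and $U_\nu$ are as in Lemma~\ref{le:U}. We write
$$
\om_\nu=e^{-\varphi_\nu},\qquad\sigma_\nu=e^{-sU_\nu},\qquad\tau_\nu=\sigma_\nu\om_\nu^{-1/p},\qquad\tau=\sigma\om^{-1/p},
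$$
and functions on $\Om_\nu$ are extended by zero to $\Om$. Then $\om_\nu$ increases to $\om$, $\sigma_\nu$ increases to $\sigma$, and $\tau_\nu\to\tau$ almost everywhere. Let $P_\nu$ be the Bergman projection of $\sigma_\nu$ on $\Om_\nu$. Fix $z\in\Om$ and, for large $\nu$, put $k_\nu=K^{\sigma_\nu}_z$ and $k=K_z^\sigma$.

We first check, by the usual argument, that
\begin{equation}\label{eq:conv}
k_\nu\to k\ \text{ locally uniformly},\qquad k_\nu\sigma_\nu^{1/2}\to k\sigma^{1/2}\ \text{ in }L^2(dV).
\end{equation}
By the extremal property of the kernels, the numbers $k_\nu(z)=\|k_\nu\|^2_{L^2_{\sigma_\nu}}$ decrease to a limit $c\ge k(z)$. Hence $\{k_\nu\}$ is a normal family. Any limit function $f$ satisfies $f(z)=c$ and, by Fatou's lemma, $\|f\|_{L^2_\sigma}^2\le c$. Thus
$$
\|f-k\|^2_{L^2_\sigma}\le c-2c+k(z)\le0 ,
$$
so $f=k$ and $c=k(z)$. Convergence almost everywhere and convergence of the norms give \eqref{eq:conv}.

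The weights $\om_\nu$ are uniformly bounded below near $z$. By Proposition~\ref{pr:smooth}(i) and the sub-mean value inequality, $|P_\nu f(z)|\le C_z\|f\|_{L^p_{\om_\nu}}$ for bounded $f$, where $C_z$ is independent of $\nu$ and locally bounded in $z$. Therefore $\|k_\nu\tau_\nu\|_{L^{p'}(dV)}\le C_z$. It follows that the integral defining $P_\nu f$ converges for all $f\in L^p_{\om_\nu}$, and that Proposition~\ref{pr:smooth}(i) extends to such $f$. It also follows that $k\tau\in L^{p'}(dV)$, and that $k_\nu\tau_\nu\to k\tau$ in the weak-star topology of this space.

Let $f\in L^p_\om$. By dominated convergence, $f\om_\nu^{1/p}\to f\om^{1/p}$ in $L^p(dV)$. Hence
$$
P_\nu f(z)=\int_\Om f\om_\nu^{1/p}\,\overline{k_\nu}\tau_\nu\,dV\longrightarrow\int_\Om f\overline k\,\sigma\,dV=P_\sigma f(z).
$$
The convergence is locally bounded in $z$, so $P_\sigma f\in\Hol(\Om)$. Fatou's lemma gives $\|P_\sigma f\|_{L^p_\om}\lesssim\|f\|_{L^p_\om}$. If $f\in A^p_\om$, then $f$ is bounded on $\Om_\nu$, so $P_\nu f=f$ there, and thus $P_\sigma f=f$.

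For the last assertion we follow Lindenstrauss and Pe\l czy\'nski \cite{LP}. Let $\om$ be continuous. The unit ball of $A^p_\om$ is equicontinuous on compact sets. Hence there is a countable partition of $\Om$ into relatively compact sets whose conditional expectation $\mathbb E$, with respect to $\om\,dV$, satisfies
$$
\|f-\mathbb Ef\|_{L^p_\om}\le\frac{\|f\|_{L^p_\om}}{2\|P_\sigma\|},\qquad f\in A^p_\om .
$$
Then $P_\sigma\mathbb E$ is invertible on $A^p_\om$, so the identity of $A^p_\om$ factors through $\mathbb E(L^p_\om)\simeq\ell^p$. By H\"ormander's theorem there is a nonzero function in $A^2_{\om^{2/p}}\subset A^p_\om$, and its polynomial multiples show that $A^p_\om$ is infinite dimensional. Every infinite dimensional complemented subspace of $\ell^p$ is isomorphic to $\ell^p$ \cite{Pel}, and the proof is complete.\hfill$\Box$

\subsection{Proof of Theorem~\ref{th:dual}}

By Lemma~\ref{le:U} and the continuity of $\varphi$, the weights $\om$ and $\sigma$ are locally bounded above and below. Formula \eqref{eq:bump} holds for $\sigma$ and for $\sigma_\nu$, with any radial $\chi$ of integral one supported in a Euclidean ball about $z$ inside the domain. Theorem~\ref{th:proj} and Proposition~\ref{pr:smooth}(i) therefore give
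\begin{equation}\label{eq:kernelp}
\|K^\sigma_z\|_{L^p_\om}+\|k_\nu\|_{L^p_{\om_\nu}}\le C_z
\end{equation}
for large $\nu$, with $C_z$ locally bounded in $z$.

By H\"older's inequality, each $g\in Y$ defines a functional $\langle\cdot,g\rangle_\sigma$ of norm at most $\|g\|_Y$. Conversely, let $L\in(A^p_\om)^\ast$. By the Hahn--Banach theorem, $L(f)=\int_\Om f\overline h\,\om^{1/p}\,dV$ for some $h\in L^{p'}(dV)$. Define
\begin{equation}\label{eq:g}
g(z)=\overline{L(K^\sigma_z)}=\int_\Om K^\sigma_w(z)h(w)\om(w)^{1/p}\,dV(w).
\end{equation}
The integrals over $\Om_\nu$ are holomorphic in $z$, and by \eqref{eq:kernelp} they converge to $g$ locally boundedly. So $g\in\Hol(\Om)$. If $f$ is bounded and compactly supported, then \eqref{eq:kernelp} and Fubini's theorem give
$$
L(P_\sigma f)=\int_\Om f(z)L(K^\sigma_z)\sigma(z)\,dV(z)=\langle f,g\rangle_\sigma .
$$
Such functions are dense in $L^p_\om$. Hence $\|g\|_Y\le\|P_\sigma\|\,\|L\|$, and the last identity holds for all $f\in L^p_\om$. In particular, $L=\langle\cdot,g\rangle_\sigma$ on $A^p_\om$.

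For the uniqueness it suffices to show that
\begin{equation}\label{eq:repro}
g(z)=\langle g,K^\sigma_z\rangle_\sigma,\qquad g\in Y,\quad z\in\Om,
\end{equation}
because then $g$ is recovered from its functional by \eqref{eq:g}. Since $g$ is bounded on $\Om_\nu$,
\begin{equation}\label{eq:repronu}
g(z)=\int_\Om g\tau_\nu\,\overline{k_\nu}\om_\nu^{1/p}\,dV .
\end{equation}
The inequality $\varphi_\nu\le\varphi+1$ gives $\tau_\nu\le e\tau$. If $p>1$, then $g\tau_\nu\to g\tau$ in $L^{p'}(dV)$, while $k_\nu\om_\nu^{1/p}\to k\om^{1/p}$ weakly in $L^p(dV)$ by \eqref{eq:conv} and \eqref{eq:kernelp}. So \eqref{eq:repro} follows from \eqref{eq:repronu}.

If $p=1$, then $g\tau_\nu\to g\tau$ boundedly. By \eqref{eq:conv}, the functions $|k_\nu|^2\sigma_\nu$ are uniformly integrable. Since $\om_\nu(z)/\sigma_\nu(z)$ is bounded in $\nu$, Proposition~\ref{pr:smooth}(iii) shows that the functions $k_\nu\om_\nu$ are uniformly integrable too. As $\Om$ has finite volume, Vitali's theorem allows us to pass to the limit in \eqref{eq:repronu}.\hfill$\Box$

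\subsection{Proof of Theorem~\ref{th:dbar}}

The weight $\om$ is locally bounded below, so the coefficients of $\alpha$ are locally in $L^p$. Fix $\nu$. The mollifications of $\alpha$ are $\db$-closed and bounded on $\Om_\nu$, and they converge to $\alpha$ in $L^p_{\om_\nu}$. The solution operator in Proposition~\ref{pr:smooth}(ii) is linear. Hence the corresponding solutions converge in $L^p_{\om_\nu}$ to a function $u_\nu$ such that
$$
\db u_\nu=\alpha\ \text{ on }\Om_\nu,\qquad\|u_\nu\|_{L^p_{\om_\nu}}\lesssim\diam(\Om)\|\alpha\|_{L^p_\om}.
$$
For fixed $\nu_0$, the functions $u_\nu-u_{\nu_0}$, $\nu\ge\nu_0$, are holomorphic on $\Om_{\nu_0}$ and bounded in $L^1(\Om_{\nu_0})$. By Montel's theorem and a diagonal argument, a subsequence of $\{u_\nu\}$ converges almost everywhere and in $L^1_{\rm loc}(\Om)$ to a solution of $\db u=\alpha$. Fatou's lemma gives the estimate.\hfill$\Box$

\section{Bergman spaces which are not complemented}\label{sec:neg}

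In this section $1<p<\infty$ and $p\ne2$. For a closed subspace $E$ of a Banach space $X$, let $\Lambda(E,X)$ be the infimum of the norms of the projections from $X$ onto $E$, with $\inf\emptyset=\infty$. We denote by $E_N$ the space of polynomials in one variable of degree less than $N$.

\begin{lemma}\label{le:transfer}
Let $E\subset X$ and $E'\subset X'$ be closed subspaces, and let $J:X\to X'$ and $R:E'\to E$ be linear operators of norm at most $C$. Assume that for each $q\in E$ there is $q'\in E'$ with $Rq'=q$ and $\|q'-Jq\|\le\delta\|q\|$. Then
$$
\Lambda(E',X')\ge\min\left\{\frac{\Lambda(E,X)}{2C^2},\frac1{2C\delta}\right\}.
$$
\end{lemma}

\begin{proof}
Let $\Pi$ be a projection onto $E'$ with $2C\delta\|\Pi\|\le1$, and put $S=R\Pi J$. For $q\in E$, the vector $Sq-q=R\Pi(Jq-q')$ has norm at most $\|q\|/2$. Hence $(S|_E)^{-1}S$ is a projection onto $E$ of norm at most $2C^2\|\Pi\|$.
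\end{proof}

The second half of the next proof is in essence Rosenthal's argument \cite{Ros}.

\begin{lemma}\label{le:atoms}
For each $k\in\N$ there are integers $N<M$ and a positive measure $\mu$, supported on exactly $M$ points of $\C$, such that $\Lambda(E_N,L^p(\mu))\ge k$. If $p>2$, we can also arrange that $2M\le pN$.
\end{lemma}

\begin{proof}
Fix $m,L\in\N$, $t>0$ and a small $\e>0$. To each word $\beta\in\{-1,1\}^{|\beta|}$ of length $0\le|\beta|\le m$ associate the point $y_\beta=\sum_{i\le|\beta|}\beta_i\e^i$. Put $N=2^m-1+L$ and $M=N+2^m$. If $p>2$, take $L$ so large that $2M\le pN$. For $c=((c_\beta)_{|\beta|<m},(c'_l)_{l=1}^L)\in\C^N$ let
$$
f_c(z)=\sum_{|\beta|<m}\frac{c_\beta\,\e^{|\beta|+1}}{z-y_\beta}+\sum_{l=1}^L\frac{c'_l\,\e}{z-l},\qquad
\|c\|_X^p=t^p\sum_{|\beta|<m}2^{-|\beta|}|c_\beta|^p+\sum_{l=1}^L|c'_l|^p .
$$
Let $Z$ be the $L^p$ space of the uniform probability on $\{-1,1\}^m$, and define $W_\e:X\to Z$ by $W_\e c(x)=f_c(y_x)$.

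Let $Q$ be the monic polynomial which vanishes at the $N$ poles. Then $c\mapsto Qf_c$ is a bijection onto $E_N$. The values of $Qf_c$ at the poles and at the points $y_x$ are fixed nonzero multiples of the coordinates of $c$ and of $W_\e c$. Hence, for suitable masses at these $M$ points, there is an isometry from $L^p(\mu)$ onto $X\oplus_pZ$ which carries $E_N$ onto the graph of $W_\e$.

As $\e\to0$, the quotient $\e^{|\beta|+1}/(y_x-y_\beta)$ tends to $x_{|\beta|+1}$ if $x$ begins with $\beta$, and to zero otherwise. So $W_\e$ tends to the operator
$$
Wc(x)=\sum_{i=1}^mc_{(x_1,\dots,x_{i-1})}\,x_i .
$$
The map $(c,h)\mapsto(c,h+(W-W_\e)c)$ carries one graph onto the other and tends to the identity. It therefore suffices to bound from below the norm $\Lambda$ of an arbitrary projection onto the graph of $W$. Such a projection has the form $(\pi,W\pi)$, where $\pi:X\oplus_pZ\to X$ and $\pi(c,Wc)=c$.

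For $a\in\C^m$ let $c^a$ have coordinates $c_\beta=a_{|\beta|+1}$ and $c'_l=0$. Then $\|c^a\|_X=t\|a\|_{\ell^p}$, and Khintchine's inequality gives $\|Wc^a\|_Z\lesssim\|a\|_{\ell^2}$. Define $\gamma:X\to\C^m$ by
$$
(\gamma c)_i=2^{1-i}\sum_{|\beta|=i-1}c_\beta=2^{-m}\sum_xWc(x)\,x_i .
$$
Then $\gamma c^a=a$ and $t\|\gamma c\|_{\ell^p}\le\|c\|_X$. Khintchine's inequality in $L^{p'}$ gives $\|\gamma c\|_{\ell^2}\lesssim\|Wc\|_Z$. Thus the operators $S_1a=\gamma\pi(c^a,0)$ and $S_2a=\gamma\pi(0,Wc^a)$ satisfy
$$
S_1+S_2=I,\qquad\|S_1a\|_{\ell^2}\lesssim\Lambda t\|a\|_{\ell^p},\qquad\|S_2a\|_{\ell^p}\lesssim\Lambda t^{-1}\|a\|_{\ell^2}.
$$
The trace of a matrix $S$ is the sum of $\langle Sa,a\rangle$ over the standard basis, and also the mean of $\langle Sa,a\rangle$ over $a\in\{-1,1\}^m$. With $b=\frac1p-\frac12$, these two formulas give
$$
m=\tr S_1+\tr S_2\lesssim\Lambda m\left(t\min\{1,m^b\}+t^{-1}\min\{1,m^{-b}\}\right).
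$$
Taking $t=m^{-b/2}$ we get $\Lambda\gtrsim m^{|b|/2}$. It remains to choose $m$ large and then $\e$ small.
\end{proof}

\begin{lemma}\label{le:plane}
For each $k\in\N$ there are $N,d\in\N$ and a smooth positive weight $v$ on $\C$ such that
\begin{itemize}
\item[\rm(i)] $|z|^{pd}v(z)\to1$ as $z\to\infty$, and $p(d-N)\le2<p(d-N+1)$;
\item[\rm(ii)] $A^p_v(\C)=E_N$ and $\Lambda(E_N,L^p_v(\C))\ge k$;
\item[\rm(iii)] $-\log v$ is subharmonic if $p>2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu=\sum_{j=1}^M\mu_j\delta_{y_j}$ and $N$ be given by Lemma~\ref{le:atoms} for $8k$. Put $d=N$ if $p>2$, and $d=N+1$ if $p<2$. For $T>0$ and $b_j>0$ define
$$
v(z)=(1+|z|^2)^{M-pd/2}\prod_{j=1}^M\frac1{|z-y_j|^2+e^{-Tb_j}} .
$$
Then (i) holds, and it implies that the entire functions in $L^p_v(\C)$ are exactly those of $E_N$. Part (iii) follows from $2M\le pN$.

Let $\Delta_j$ be the disc with centre $y_j$ and radius $1/T$. As $T\to\infty$, the quantity $T^{-1}\int_{\Delta_j}v\,dV$ tends to $b_j$ times a positive number which does not depend on $b_1,\dots,b_M$. Choose $b_j$ so that this limit is $\mu_j$. The integral of $(1+|z|)^{p(N-1)}v(z)$ outside the discs $\Delta_j$ is $O(\log T)$. Hence the operator $Jh=\sum_jh(y_j)\chi_{\Delta_j}$ from $L^p(\mu)$ to $L^p_{v/T}(\C)$ is asymptotically isometric, and
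$$
\|q-Jq\|_{L^p_{v/T}}=o(1)\|q\|_{L^p(\mu)}
$$
uniformly for $q\in E_N$. For large $T$, Lemma~\ref{le:transfer} with $C=2$ and $R$ the identity of $E_N$ gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
For $k\in\N$ let $N_k,d_k,v_k$ be given by Lemma~\ref{le:plane}, and put
$$
w_k(\zeta)=r_k^{-pd_k}v_k(\zeta/r_k),\qquad\theta_k(\zeta)=|\zeta|^{pd_k}w_k(\zeta),\qquad X_k=L^p_{w_k}(\C).
$$
By dilation, $\Lambda(E_{N_k},X_k)\ge k$. Let $T_kh$ be the Taylor polynomial of $h$ at the origin of degree less than $N_k$. We choose $r_k>0$ so small that
\begin{itemize}
\item[(a)] $|\log\theta_k|\le2^{-k}$ for $|\zeta|\ge\frac12$, and $\int_{\frac12\D}\theta_k\,dV\le1$;
\item[(b)] $\|T_kh\|_{X_k}\le2\|h\|_{L^p_{w_k}(\frac12\D)}$ for all $h\in\Hol(\frac12\D)$;
\item[(c)] $|q(\zeta)|\,|\zeta|^{-d_k}\le\frac1k\|q\|_{X_k}$ for all $q\in E_{N_k}$ and $\frac12\le|\zeta|\le1$.
\end{itemize}
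Condition (a) can be met because, as $r_k\to0$, $\theta_k\to1$ boundedly, and uniformly away from the origin. For (b), pass to the variable $\zeta/r_k$. Functions of norm one on the expanding discs form a normal family. Each limit function lies in the unit ball of $A^p_{v_k}(\C)=E_{N_k}$, and the Taylor polynomials converge to it. So (b) holds for small $r_k$. In (c), the same change of variable shows that the $p$-th power of the best constant is $O(r_k^{p(d_k-N_k+1)-2})$, which tends to zero.

By (a), there are constants $C_k\ge d_k$ such that $|\log w_k(\zeta)|\le2^{-k}+C_k(1-|\zeta|^2)$ on $\D$. Let $\phi_k(z)=\frac{a_k-z}{1-a_kz}$, where $a_k\in(0,1)$ tends to one so fast that $\sum_kC_k(1-a_k)<\infty$ and the discs $D_k=\phi_k(\frac12\D)$ are pairwise disjoint. Since
$$
1-|\phi_k(z)|^2\le(1-a_k^2)\operatorname{Re}\frac{1+a_kz}{1-a_kz},
$$
the product $\om=\prod_kw_k\circ\phi_k$ converges locally uniformly to a continuous positive weight, and $\log\om$ has a harmonic majorant. If $p>2$, then $\om\in\PP(\D)$.

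Let $\Theta=\prod_j\theta_j\circ\phi_j$. By (a), $\Theta\le e$ outside the discs $D_j$, and $\Theta\le e\,\theta_j\circ\phi_j$ on $D_j$. The derivative of an automorphism of $\D$ has comparable modulus at all points of $\frac12\D$. Hence (a) also gives
$$
\int_{D_j}\Theta|\phi_k'|^2dV\le e\int_{\frac12\D}\theta_j\,|(\phi_k\circ\phi_j)'|^2dV\lesssim V(\phi_k(D_j)).
$$
Summing over $j$, we obtain
\begin{equation}\label{eq:Theta}
\int_\D\Theta|\phi_k'|^2dV\lesssim1,\qquad k\in\N .
\end{equation}

Fix $k$ and consider the holomorphic function $m_k=(\phi_k')^{2/p}\prod_{j\ne k}\phi_j^{d_j}$, which has no zeros in $D_k$. It satisfies
\begin{equation}\label{eq:mk}
|m_k|^p\om=(w_k\circ\phi_k)|\phi_k'|^2\prod_{j\ne k}\theta_j\circ\phi_j=|\phi_k|^{-pd_k}\,\Theta\,|\phi_k'|^2 ,
\end{equation}
and the product over $j\neq k$ lies between $1/e$ and $e$ on $D_k$. Define $J:X_k\to L^p_\om$ and $R:A^p_\om\to E_{N_k}$ by
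$$
JF=m_k\,(F\circ\phi_k)\,\chi_{D_k},\qquad Rf=T_k\big((f/m_k)\circ\phi_k\big).
$$
By \eqref{eq:mk} and (b), both operators have norm at most $6$. Given $q\in E_{N_k}$, put $q'=m_k\,(q\circ\phi_k)$. By \eqref{eq:mk}, (c) and \eqref{eq:Theta},
$$
\|q'-Jq\|^p_{L^p_\om}=\int_{\D\setminus D_k}|q\circ\phi_k|^p|\phi_k|^{-pd_k}\,\Theta\,|\phi_k'|^2dV\lesssim k^{-p}\|q\|_{X_k}^p .
$$
Thus $q'\in A^p_\om$, and $Rq'=q$ because $\phi_k$ is an involution. Lemma~\ref{le:transfer} gives $\Lambda(A^p_\om,L^p_\om)\gtrsim k$ for every $k$, so $A^p_\om$ is not complemented.

Let $\operatorname{Re}G$, with $G\in\Hol(\D)$, be a harmonic majorant of $\log\om$. Multiplication by $e^{G/p}$ is an isometry from $L^p_\om$ onto $L^p_{\om|e^{-G}|}$ which preserves holomorphy. Replacing $\om$ by $\om|e^{-G}|$, we may therefore assume that $\om\le1$.

Finally, let $p>2$. The Hartogs domain $\Om=\{(z,w)\in\D\times\C:|w|^2<\om(z)\}$ is bounded and pseudoconvex. Each $f\in L^p_\om$ is a function on $\Om$, independent of $w$, of norm $\pi^{1/p}\|f\|_{L^p_\om}$. Suppose that $\Pi$ is a bounded projection from $L^p(\Om)$ onto $A^p(\Om)$. By the sub-mean value inequality in $w$, the map $f\mapsto(\Pi f)(\cdot,0)$ is then a bounded projection from $L^p_\om$ onto $A^p_\om$, which is impossible.
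\end{proof}

\end{document}
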